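\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\title[Invariant measures for BO: a short proof]
{A short proof of the invariance of weighted gaussian measures
for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Tzvetkov and Visciglia: the weighted
gaussian measures associated with the higher conservation laws of the periodic
Benjamin-Ono equation are invariant. The variation of the conservation laws
along the Galerkin flow is controlled by one deterministic inequality, valid
for even and odd orders alike. The passage to the limit takes one $L^2$ energy
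estimate and the dominated convergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the invariant measures of the periodic Benjamin-Ono equation
which live on regular functions. Tzvetkov and Visciglia constructed these
measures in \cite{TV}. In \cite{TV1} they proved the invariance of those of
even order $k\geq 6$, and deduced that almost every solution is recurrent.
Our purpose is to give a simpler proof of their invariance theorem.

The equation reads
\begin{equation}\label{bo}
\partial_t u+H\partial_x^2u+u\partial_xu=0,\qquad x\in\R/2\pi\Z,
\end{equation}
where $H$ is the Fourier multiplier with symbol $-i\,{\rm sign}(n)$.
We write $H^\sigma$ for the Sobolev space of real functions
$u=\sum_{n\neq0}u_ne^{inx}$ with zero mean, and
$\|u\|_{\dot H^\sigma}^2=2\pi\sum|n|^{2\sigma}|u_n|^2$.
The classical Cauchy theory is enough for us. If $\sigma>3/2$, each
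$u\in H^\sigma$ is the datum of a unique solution $t\mapsto\Phi_t(u)$ in
$C(\R;H^\sigma)$, and $(\Phi_t)_{t\in\R}$ is a group of homeomorphisms of
$H^\sigma$ (see \cite{ABFS}, and \cite{M} for a much stronger result).

For each integer $j\geq0$, smooth solutions conserve a quantity
$$
E_{j/2}(u)=\|u\|_{\dot H^{j/2}}^2+R_{j/2}(u).
$$
Here $R_0=0$, and $R_{j/2}(u)$ is a finite real linear combination of integrals
of products of $d$ factors $\partial_x^{\beta_1}u,\dots,\partial_x^{\beta_d}u$,
with $H$ possibly acting on some factors or groups of factors, and with
\begin{equation}\label{count}
3\leq d\leq j+2,\qquad \beta_1+\dots+\beta_d=j+2-d
\end{equation}
(see \cite{Mats} and \cite[Section 2]{TV}). Nothing else about $R_{j/2}$ will
be assumed.

Let $\pi_N$ be the projector on the frequencies $|n|\leq N$. Let
$V_N=\pi_NH^0$, a real vector space of dimension $2N$, with Lebesgue measure
$dv$. The gaussian measure $\mu_{k/2}$ is the law of
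$$
\sum_{n\neq0}\frac{\varphi_n}{|n|^{k/2}}e^{inx},
\qquad \varphi_{-n}=\overline{\varphi_n},
$$
where $(\varphi_n)_{n>0}$ are independent, identically distributed centered
complex gaussians. Their variance is such that, under $\mu_{k/2}$, the law of
$\pi_Nu$ is
\begin{equation}\label{marginal}
\gamma_N\exp\big(-\|v\|_{\dot H^{k/2}}^2\big)\,dv,
\end{equation}
with $\gamma_N$ a normalizing constant. One has $\mu_{k/2}(H^\sigma)=1$ for
$\sigma<(k-1)/2$. Fix a real function $\chi\in C_c^\infty(\R)$ equal to $1$ on
$(-1,1)$, and put $\chi_R=\chi(\cdot/R)$, $\alpha_N=\sum_{n=1}^N1/n$ and
$$
F_{k/2,N,R}(u)=\Big(\prod_{j=0}^{k-2}\chi_R(E_{j/2}(\pi_Nu))\Big)
\chi_R\big(E_{(k-1)/2}(\pi_Nu)-\alpha_N\big)\,e^{-R_{k/2}(\pi_Nu)}.
$$
The measures are defined by the next statement. It involves no dynamics, and it
is also the starting point of \cite{TV1}.

\begin{thm}[{\cite[Theorem 1.1]{TV}}]\label{construction}
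Let $k\geq2$ be an integer and $R>0$. As $N\to\infty$, the functions
$F_{k/2,N,R}$ converge to a limit $F_{k/2,R}$ in $L^q(d\mu_{k/2})$, for all
$1\leq q<\infty$.
\end{thm}

Set $d\rho_{k/2,R}=F_{k/2,R}\,d\mu_{k/2}$. We shall prove the following.

\begin{thm}\label{main}
Let $k\geq5$ be an integer, $R>0$ and $3/2<\sigma<(k-1)/2$. Then
$$
\rho_{k/2,R}(\Phi_t(A))=\rho_{k/2,R}(A)
$$
for all Borel sets $A\subset H^\sigma$ and all $t\in\R$.
\end{thm}

The main theorem of \cite{TV1} is the case of even $k\geq6$ and $\sigma\geq2$.
Odd values of $k$ were first reached in \cite{TV2}, by means of orthogonality
relations between products of gaussians. Here they need no extra work.

Let us describe the proof and its sources. As in the works of Bourgain \cite{B}
and Zhidkov \cite{zh}, one applies the Liouville theorem to a Galerkin
approximation of \eqref{bo}. This approximation does not conserve $E_{j/2}$ for
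$j\geq2$. We keep the central idea of \cite{TV1}: it suffices to estimate the
time derivative of $E_{j/2}$ at $t=0$, on average over the data. There are two
simplifications.

The first concerns this estimate. In \cite{TV,TV1} one extracts the worst cubic
term of $E_{k/2}$ from Matsuno's recursion, applies special integration by
parts identities to it, and treats the other terms case by case. We observe
instead that conservation alone determines the symbol of the cubic part. The
formula shows that, above the frequency $N$, the gradient of $E_{j/2}$ at
$v\in V_N$ is to leading order a real multiple of $|\partial_x|^{j-1}(v^2)$.
The truncation error is the high frequency part of $\frac12\partial_x(v^2)$, so
the two are orthogonal. All other terms are bounded together, using only
\eqref{count}. Finding a cubic symbol by dividing by the resonance function is
familiar from normal forms and from the $I$-method \cite{CKSTT}. The
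orthogonality is a Fourier version of Zhidkov's integration by parts for KdV
(see \cite[Section 1.3]{TV}). It replaces \cite[Lemma 9.1]{TV}, and for $j=2$
it appears in \cite{TV2}.

The second concerns the limit $N\to\infty$. We compare the two flows in $L^2$
by an estimate which uses the regularity of the exact solution only. This
device is standard in the numerical analysis of spectral methods (see e.g.
\cite{BaTa}). It gives convergence for each datum and at all times, which is
enough once the measures are tested against continuous functions. We thus need
no $H^\sigma$ bound on the truncated flow, no commutator estimate, no dynamics
on the high modes, no approximation by compact sets and no iteration in time.

More recently, Chapouto, Li and Oh \cite{CLO} extended the strategy of
\cite{TV1,TV2} to the intermediate long wave equation. They shortened one step
by working with measures that carry only an $L^2$ cut-off. We keep the original
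measures, since our inequality covers all the $E_{j/2}$ at once. We do not
address the rougher cases $k\leq4$, for which we refer to \cite{TV2,DTV,Deng}.

\begin{notation}
Frequencies are nonzero integers, and trigonometric polynomials are real with
zero mean. Constants $C$ never depend on $N$. The derivative of a function $E$
at $u$ in the direction $h$ is $dE(u)[h]$. We write \eqref{bo} as
$\partial_tu=X(u)$, so that
\begin{equation}\label{field}
X(u)_n=-in|n|u_n-\frac{in}{2}\sum_{a+b=n}u_au_b .
\end{equation}
We denote by $\Phi^N_t$ the flow on $V_N$ of the ordinary differential equation
$\partial_tv=\pi_NX(v)$. Since $\int vX(v)\,dx=0$, this flow conserves
$E_0(v)=\|v\|_{L^2}^2$ and is therefore global.
\end{notation}

\section{On the cubic part of the conservation laws}

Let $j\geq1$ and let $u$ be a trigonometric polynomial. In Fourier variables,
\begin{equation}\label{fourier}
\frac{E_{j/2}(u)}{2\pi}=\sum_n|n|^ju_nu_{-n}
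+\sum_{d=3}^{j+2}\ \sum_{n_1+\dots+n_d=0}
m_{j,d}(n_1,\dots,n_d)\,u_{n_1}\cdots u_{n_d},
\end{equation}
where we take the symbols $m_{j,d}$ symmetric. As the symbol of $H$ is bounded,
\eqref{count} gives
\begin{equation}\label{symbol}
|m_{j,d}(n_1,\dots,n_d)|\leq C\max_l|n_l|^{j+2-d}.
\end{equation}
Differentiating $E_{j/2}(\Phi_t(u))$ at $t=0$, we also have
\begin{equation}\label{conserved}
dE_{j/2}(u)[X(u)]=0.
\end{equation}
This identity determines $m_{j,3}$.

\begin{prop}\label{cubic}
Let $a,b\geq1$ and $n=a+b$. Then
$$
m_{j,3}(a,b,-n)=\frac{n^{j+1}-a^{j+1}-b^{j+1}}{6ab}
=\frac{j+1}{6}\,n^{j-1}+O\big(\min(a,b)\,n^{j-2}\big).
$$
\end{prop}

\begin{proof}
By \eqref{field} and \eqref{fourier}, the part of \eqref{conserved} which is
homogeneous of degree three in $u$ reads, after symmetrization,
$$
i\sum_{n_1+n_2+n_3=0}\Big(\frac13\sum_{l=1}^3n_l|n_l|^j
-m_{j,3}(n_1,n_2,n_3)\sum_{l=1}^3n_l|n_l|\Big)u_{n_1}u_{n_2}u_{n_3}=0.
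$$
The bracket is symmetric, and distinct monomials in
$(u_n,\overline{u_n})_{n>0}$ are linearly independent. Hence the bracket
vanishes. At $(a,b,-n)$ we have $\sum n_l|n_l|=-2ab$, and the first equality
follows. It can be written as
$$
m_{j,3}(a,b,-n)=n^{j-1}P(a/n),\qquad
P(\theta)=\frac{1-\theta^{j+1}-(1-\theta)^{j+1}}{6\theta(1-\theta)} .
$$
The second equality holds because $P$ is a polynomial with
$P(0)=P(1)=(j+1)/6$.
\end{proof}

\section{Estimates for the energies along the truncated flow}

For $v\in V_N$ we set
$$
G_{j,N}(v)=\frac{d}{dt}E_{j/2}(\Phi_t^N(v))\Big|_{t=0}
=dE_{j/2}(v)[\pi_NX(v)].
$$
These functions are small on average.

\begin{prop}\label{average}
If $k\geq5$ and $1\leq j\leq k$, then
$$
\|G_{j,N}(\pi_Nu)\|_{L^2(d\mu_{k/2})}\leq CN^{-3/4}.
$$
\end{prop}

We deduce this from a deterministic bound in terms of
$$
S(v)=\sum_n|n||v_n|,\qquad M(v)=\max_{|n|>N/(k+1)}|v_n| .
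$$

\begin{lem}\label{key}
For $1\leq j\leq k$ and $v\in V_N$,
$$
|G_{j,N}(v)|\leq CN^{j-1}M(v)^2(1+S(v))^{j+1}.
$$
\end{lem}

\begin{proof}
Write $S=S(v)$, $M=M(v)$ and $w=v^2$. If $n=a+b>N$ with $|a|,|b|\leq N$, then
$a$ and $b$ are both positive, and the larger one exceeds $N/2$. Moreover, for
a given $a$ there are only $a$ integers $b$ with $N-a<b\leq N$. Hence
\begin{equation}\label{w}
\sum_{n>N}|w_n|\leq2\sum_{\substack{1\leq a\leq b\leq N\\ a+b>N}}|v_a||v_b|
\leq2M\sum_{a\geq1}a|v_a|=MS.
\end{equation}

We have $\pi_NX(v)=X(v)+\frac12(1-\pi_N)\partial_xw$, and $X(v)$ does not
contribute to $G_{j,N}(v)$, by \eqref{conserved}. Write
$dE_{j/2}(v)[h]=2\pi\sum_ng_nh_{-n}$, where $g_{-n}=\overline{g_n}$ because
$E_{j/2}$ is real. Then
\begin{equation}\label{flux}
G_{j,N}(v)=2\pi\sum_{N<n\leq2N}n\,{\rm Im}\,(g_n\overline{w_n}).
\end{equation}
The right-hand side is unchanged if a real multiple of $w_n$ is subtracted from
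$g_n$. In view of \eqref{w}, it is therefore enough to show that
\begin{equation}\label{g}
\Big|g_n-\frac{j+1}{2}\,n^{j-1}w_n\Big|\leq CN^{j-2}M(1+S)^j,
\qquad N<n\leq2N.
\end{equation}

For such $n$ we have $v_n=0$, so \eqref{fourier} gives
$g_n=\sum_{d=3}^{j+2}g_n^{(d)}$ with
$$
g_n^{(d)}=d\sum_{n_1+\dots+n_{d-1}=n}
m_{j,d}(n_1,\dots,n_{d-1},-n)\,v_{n_1}\cdots v_{n_{d-1}}.
$$
For $d=3$ both frequencies $n_1,n_2$ are positive, and Proposition~\ref{cubic}
yields
$$
\Big|g_n^{(3)}-\frac{j+1}{2}\,n^{j-1}w_n\Big|
\leq CN^{j-2}\sum_{1\leq a\leq n/2}a|v_a||v_{n-a}|\leq CN^{j-2}MS.
$$
For $d\geq4$ the symbol is $O(N^{j-2})$, by \eqref{symbol}. Since
$d-1\leq k+1$, one of $n_1,\dots,n_{d-1}$ exceeds $N/(k+1)$. We bound the
corresponding factor by $M$ and sum freely over the other $d-2$ frequencies.
This gives $|g_n^{(d)}|\leq CN^{j-2}MS^{d-2}$, and \eqref{g} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{average}]
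For $1\leq q<\infty$ we have $\|u_n\|_{L^q(d\mu_{k/2})}=C_q|n|^{-k/2}$.
As $k\geq5$, it follows that
$$
\|S(\pi_Nu)\|_{L^q(d\mu_{k/2})}\leq C_q\sum_{n\neq0}|n|^{1-k/2}<\infty .
$$
Bounding a maximum by a sum, we also get
$$
\int M(\pi_Nu)^8\,d\mu_{k/2}\leq C\sum_{|n|>N/(k+1)}|n|^{-4k}\leq CN^{1-4k}.
$$
Thus in $L^4(d\mu_{k/2})$ the norm of $(1+S)^{j+1}$ is $O(1)$ and that of $M^2$
is $O(N^{1/4-k})$. Lemma~\ref{key} and the H\"older inequality give the bound
$CN^{j-1}N^{1/4-k}\leq CN^{-3/4}$.
\end{proof}

\section{A deterministic approximation result}

The only comparison of the two flows that we need is for a fixed datum.

\begin{prop}\label{galerkin}
Let $\sigma>3/2$, $\phi\in H^\sigma$ and $t\in\R$. Then
$\Phi_t^N(\pi_N\phi)\to\Phi_t(\phi)$ in $L^2$ as $N\to\infty$.
\end{prop}

\begin{proof}
For $|\tau|\leq|t|$ set $u(\tau)=\Phi_\tau(\phi)$, $U=\pi_Nu$ and
$z(\tau)=\Phi_\tau^N(\pi_N\phi)-U(\tau)$. The constants below may depend on
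$\sup_{|\tau|\leq|t|}\|u(\tau)\|_{H^\sigma}$, which is finite by continuity.
The function $z$ takes values in $V_N$, vanishes at $\tau=0$ and solves
$$
\partial_\tau z+H\partial_x^2z+\tfrac12\pi_N\partial_x(z^2+2Uz)
=\tfrac12\pi_N\partial_x(u^2-U^2).
$$
We multiply by $2z$ and integrate. Since $\pi_Nz=z$, $H\partial_x^2$ is
skew-symmetric and $\int z\,\partial_x(z^2)\,dx=0$, we obtain
$$
\frac{d}{d\tau}\|z\|_{L^2}^2
=-\int(\partial_xU)z^2\,dx+\int z\,\partial_x(u^2-U^2)\,dx.
$$
By the Sobolev embedding,
$\|\partial_xU\|_{L^\infty}\leq C\|u\|_{H^\sigma}\leq C$ and
$$
\|\partial_x(u^2-U^2)\|_{L^2}\leq C\|u+U\|_{H^1}\|u-U\|_{H^1}
\leq CN^{1-\sigma}.
$$
Hence $\big|\frac{d}{d\tau}\|z\|_{L^2}^2\big|
\leq C\|z\|_{L^2}^2+CN^{2-2\sigma}$, and the Gronwall lemma gives
$\|z(t)\|_{L^2}\leq CN^{1-\sigma}$. Finally $U(t)\to u(t)$ in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $k$, $R$, $\sigma$ as in the theorem, and abbreviate $\mu=\mu_{k/2}$,
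$\rho=\rho_{k/2,R}$, $F_N=F_{k/2,N,R}$, $F=F_{k/2,R}$. We first show that the
truncated measures are almost invariant.

\begin{prop}\label{almost}
For $t\in\R$ and any Borel function $f$ on $V_N$ with $|f|\leq1$,
\begin{equation}\label{almosteq}
\Big|\int\big(f(\Phi_t^N(\pi_Nu))-f(\pi_Nu)\big)F_N(u)\,d\mu\Big|
\leq C|t|N^{-3/4}.
\end{equation}
\end{prop}

\begin{proof}
Since $v_0=0$, formula \eqref{field} gives
$\partial X(v)_n/\partial v_n=-in|n|$. The divergence of $\pi_NX$ on $V_N$ is
$2\,{\rm Re}\sum_{n=1}^N\partial X(v)_n/\partial v_n=0$, so $\Phi_t^N$
preserves $dv$ by the Liouville theorem.

By \eqref{marginal}, the image of $F_N\,d\mu$ under $\pi_N$ is $p_N(v)\,dv$,
where
$$
p_N(v)=\gamma_N\Big(\prod_{j=0}^{k-2}\chi_R(E_{j/2}(v))\Big)
\chi_R\big(E_{(k-1)/2}(v)-\alpha_N\big)\,e^{-E_{k/2}(v)}
$$
is smooth and compactly supported. Put $D_N(v)=dp_N(v)[\pi_NX(v)]$. Using twice
the invariance of $dv$, we see that the left-hand side of \eqref{almosteq}
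equals
\begin{align*}
\Big|\int_{V_N}f(v)\big(p_N(\Phi_{-t}^N(v))-p_N(v)\big)\,dv\Big|
&\leq\Big|\int_0^t\!\int_{V_N}|D_N(\Phi_{-\tau}^N(v))|\,dv\,d\tau\Big|\\
&=|t|\int_{V_N}|D_N(v)|\,dv .
\end{align*}
Choose $\tilde R$ such that ${\rm supp}\,\chi_R\subset(-\tilde R,\tilde R)$.
Then $|\chi_R|+|\chi_R'|\leq C|\chi_{\tilde R}|$. As $\Phi^N_t$ conserves
$E_0$, the chain rule gives
$$
|D_N(v)|\leq C\sum_{j=1}^k|G_{j,N}(v)|\,|F_{k/2,N,\tilde R}(v)|\,
\gamma_N\exp\big(-\|v\|_{\dot H^{k/2}}^2\big).
$$
By \eqref{marginal} and the Cauchy-Schwarz inequality,
$$
\int_{V_N}|D_N(v)|\,dv\leq C\|F_{k/2,N,\tilde R}\|_{L^2(d\mu)}
\sum_{j=1}^k\|G_{j,N}(\pi_Nu)\|_{L^2(d\mu)}.
$$
The first norm is bounded in $N$ by Theorem~\ref{construction}, and the sum is
$O(N^{-3/4})$ by Proposition~\ref{average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h$ be a trigonometric polynomial and $f(u)=\exp(i\int uh\,dx)$. This
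function is continuous on $L^2$ and $|f|=1$. Replacing $F_N$ by $F$ changes the
integral in \eqref{almosteq} by at most $2\|F_N-F\|_{L^1(d\mu)}$, which tends
to zero. Since $\mu(H^\sigma)=1$, Proposition~\ref{galerkin} and the dominated
convergence theorem then give
$$
\int f(\Phi_t(u))\,d\rho=\int f(u)\,d\rho .
$$
Thus the finite dimensional marginals of $(\Phi_t)_*\rho$ and $\rho$ have the
same Fourier transforms, and so they coincide. The coordinates $u_n$ generate
the Borel sets of $H^\sigma$, hence $(\Phi_t)_*\rho=\rho$. Finally, $\Phi_t$ is
a homeomorphism of $H^\sigma$. For a Borel set $A$, the set $\Phi_t(A)$ is
therefore Borel and
$$
\rho(\Phi_t(A))=\rho\big(\Phi_t^{-1}(\Phi_t(A))\big)=\rho(A).
$$
The theorem is proved.
\end{proof}

\end{document}
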